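\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[]{A short proof of the dimension of atypical stars\\ on a directed landscape geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geodesics of the directed landscape which start or end at a typical point share a
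segment next to that point. The points where this fails are called atypical stars.
Bhatia proved that the times at which a geodesic visits such points form a set of
Hausdorff dimension $1/3$, and we give a short proof of this theorem. With Brownian
boundary data at both ends of the geodesic, the upper bound reduces to the
non-collision probabilities of two and of three independent Brownian motions. A
Cameron--Martin shift of the data then pins the geodesic to its prescribed endpoints.
The argument uses no Bessel processes, cone eigenvalues, semi-infinite geodesics or
Brownian comparison estimates for the Airy process.
\end{abstract}
\maketitle

\section{Introduction}

Geodesics in planar random geometry tend to merge, and the rare points at which they
stay apart form random fractals. The dimensions of these sets are known for the
Brownian map \cite{MQ20,LG22} and for the directed landscape
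\cite{BGH21,BGH22,GZ22,Dau25}. It is harder to count the exceptional points which lie
on a geodesic, since the geodesic selects an unusual environment \cite{DSV22}. For the
directed landscape this was done by Bhatia \cite{Bha22}. The purpose of this paper is to
give a much shorter proof of that result, in which the environment seen from the
geodesic is never computed.

The directed landscape $\cL$, constructed in \cite{DOV22}, is the scaling limit of last
passage percolation. It is a random continuous function on
$\RR^4_\uparrow=\{(x,s;y,t):s<t\}$, it has independent increments over disjoint time
intervals, and it obeys the composition law
\begin{equation}\label{eq:comp}
 \cL(x,s;y,t)=\max_{w\in\RR}\big(\cL(x,s;w,r)+\cL(w,r;y,t)\big),\qquad s<r<t.
\end{equation}
A continuous path $\gamma\colon[s,t]\to\RR$ is a \emph{geodesic} if
\[
 \sum_{i=1}^n\cL\big(\gamma(t_{i-1}),t_{i-1};\gamma(t_i),t_i\big)
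 =\cL\big(\gamma(s),s;\gamma(t),t\big)
\]
for every partition $s=t_0<\dots<t_n=t$. We write $\Gamma$ for the almost surely
unique geodesic from $(0,0)$ to $(0,1)$.

\subsection{The main result}
A point $(y,t)$ is a \emph{reverse $1$-star} if any two geodesics ending at $(y,t)$
agree on $(t-\varepsilon,t]$ for some $\varepsilon>0$. \emph{Forward $1$-stars} are
defined in the same way with geodesics starting at $(y,t)$. A point which fails at
least one of these two conditions is an \textbf{atypical star}.

On a fixed horizontal line, atypical stars have dimension $1/2$ \cite{BGH21,BGH22}, and
on a fixed vertical line they have dimension $2/3$ \cite{GZ22}; see \cite{Bha22} for
these formulations. On a geodesic they are scarcer. Let
\[
 \cS=\{t\in(0,1):(\Gamma(t),t)\text{ is an atypical star}\}.
\]

\begin{theorem}\label{thm:main}
Almost surely, $\dim\cS=1/3$. Moreover, almost surely, $\dim(\cS\cap I)=1/3$ for every
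non-empty open interval $I\subseteq(0,1)$.
\end{theorem}

The first assertion is the main theorem of \cite{Bha22}, and the second needs no extra
work. We use no result from \cite{Bha22}. Besides the symmetries of $\cL$, the facts
about the landscape that we quote are Propositions \ref{prop:basic}--\ref{prop:coal}:
the basic estimates of \cite{DOV22}, the invariance of the stationary horizon, and the
coalescence of nearby geodesics. The proof in \cite{Bha22} also relies on versions of
all three.

\noindent\textbf{Notational comments.}
We write $\dim$ for Hausdorff dimension. Unless stated otherwise, Brownian motions are
two-sided, vanish at $0$, and have variance $2$ per unit length. The letters $f,h,B$
denote three such motions, independent of each other and of $\cL$. The constant $C$ may
change from line to line, and it may be random in pathwise estimates.

\section{Ideas of the proof of Theorem \ref{thm:main}}

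\subsubsection*{\textbf{The lower bound via a difference profile}}
As in \cite{Bha22}, which adapts an idea of \cite{BGH21}, we follow the difference of
the passage times from two points along $\Gamma$. This function is H\"older continuous
with every exponent below $1/3$, and it can reach a new value only at an atypical star.
For related uses of the range of a H\"older map, see \cite{Dau25,BGH26}.

\subsubsection*{\textbf{Critical times}}
For the upper bound we replace the endpoints of $\Gamma$ by Brownian data $f$ at time
$0$ and $h$ at time $1$, and we add a second initial condition $g$ with a large drift.
Let $F_s,G_s,H_s$ be the evolutions of $f,g,h$ to time $s$. The geodesic sits at a
maximizer $x$ of $F_s+H_s$. If it meets a star at time $s+\varepsilon$, then $G_s-F_s$
is non-constant within distance $\delta\approx\varepsilon^{2/3}$ of $x$, and we call
$s$ critical. A bound $O(\delta)$ on the probability of this event gives a cover of the
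star times by about $\varepsilon^{-1}\varepsilon^{2/3}=\varepsilon^{-1/3}$ intervals of
length $\varepsilon$. This covering scheme is the one used in \cite{GZ22,Bha22}.

\subsubsection*{\textbf{The bound $O(\delta)$ via non-collision}}
By stationarity we may take $(F_s,G_s,H_s)=(f,g,h)$. Here $g-f$ is the running maximum
of $b-f$, where $b$ is an independent Brownian motion with drift; representations of
this kind were exploited in \cite{GH21,Bha22}. Fix an interval of length about
$\delta$, and suppose that it contains both a maximizer of $f+h$ and a record of $b-f$.
Then the increments of $-h,f,b$ to its left stay in this order, up to an error of size
$\sqrt\delta$, and so do the increments of $-h,f$ to its right. These two events cost
$\delta^{3/2}$ and $\delta^{1/2}$. Summing over $O(\delta^{-1})$ intervals gives
$O(\delta)$. Non-collision exponents also underlie Hammond's bounds on disjoint
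geodesics \cite{Ham20}.

\subsubsection*{\textbf{Pinning the endpoints}}
Subtracting $k\min(|x|,1)$ from $f$ and $h$ does not change the null sets. For large
$k$ it forces the endpoints of the geodesic close to $0$, and coalescence then
identifies the middle of this geodesic with $\Gamma$.

\begin{remark}
The proof in \cite{Bha22} recentres the profiles at the random location of a
semi-infinite geodesic. It then needs the Radon--Nikodym estimates of \cite{CHH23}, a
comparison of Brownian meanders with Bessel processes, the first eigenvalue of a
spherical cap in $S^3$, and an absolute continuity argument to return to $\Gamma$.
Working with a fixed interval and exactly Brownian data removes the first three steps
and reduces the last to a deterministic shift. In addition, the correspondence between
disjoint geodesics and the support of a difference profile is replaced here by
subtracting one inequality from another, at the end of Lemma \ref{lem:star}.
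\end{remark}

\section{Preliminaries}

\subsection{The landscape and the stationary horizon}
The law of $\cL$ is preserved by reflection in space and by reversal of time
(\cite[Lemma 10.2]{DOV22}, \cite[Proposition 1.23]{DV21}):
\begin{equation}\label{eq:sym}
 \cL(x,s;y,t)\stackrel{d}{=}\cL(-x,s;-y,t)\stackrel{d}{=}\cL(y,1-t;x,1-s)
\end{equation}
as random functions. We need the following standard facts, with the logarithmic
corrections absorbed into the exponents.

\begin{proposition}[{\cite[Theorem 12.1, Lemma 13.2, Corollary 10.7,
Proposition 10.5]{DOV22}}]\label{prop:basic}
Almost surely, the geodesic $\Gamma$ is unique, every $(x,s;y,t)\in\RR^4_\uparrow$
admits a geodesic, and the following hold for every $\lambda\in(0,1)$.
\begin{enumerate}
\item[(a)] There is a $C<\infty$ such that, for all $x,y\in\RR$ and $0\le s<t\le1$,
\[
 \Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le C(t-s)^{\lambda/3}(1+|x|+|y|).
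\]
\item[(b)] On compact subsets of $\RR^4_\uparrow$, the function $\cL$ is H\"older
continuous with exponent $\lambda/2$ in the space variables and $\lambda/3$ in the time
variables.
\end{enumerate}
\end{proposition}

For $\theta>0$, put
\begin{equation}\label{eq:g}
 b(x)=B(x)+\theta x,\qquad g(x)=f(x)+\sup_{v\le x}\big(b(v)-f(v)\big).
\end{equation}
The pair $(f,g-g(0))$ is a two-dimensional marginal of the stationary horizon of
\cite{Bus21,SS21}; see \cite[Appendix D]{BSS24}. For $s\in(0,1)$, define
\begin{equation}\label{eq:FGH}
\begin{gathered}
 F_s(x)=\sup_{u}\big(f(u)+\cL(u,0;x,s)\big),\qquad
 G_s(x)=\sup_{u}\big(g(u)+\cL(u,0;x,s)\big),\\
 H_s(x)=\sup_{w}\big(\cL(x,s;w,1)+h(w)\big).
\end{gathered}
\end{equation}
The functions $f,g,h$ grow at most linearly, so these suprema are attained by
Proposition \ref{prop:basic}(a).

\begin{proposition}[{\cite[Theorem 2.1]{BSS24}}]\label{prop:SH}
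For fixed $\theta$ and $s$, the pair $(F_s-F_s(0),G_s-G_s(0))$ has the same law as
$(f,g-g(0))$.
\end{proposition}

By time reversal, $H_s-H_s(0)$ is a Brownian motion as well. It is independent of
$(F_s,G_s)$, because it depends only on $h$ and $\cL(\cdot,s;\cdot,1)$. Thus
\begin{equation}\label{eq:stat}
 (F_s,G_s,H_s)\stackrel{d}{=}(f,g,h),\quad
 \text{with each function taken modulo additive constants.}
\end{equation}

\subsection{Some properties of geodesics}
Two consequences of the definition will be used without comment. A piece of a geodesic
may be replaced by any other geodesic with the same endpoints. Also, $w$ attains the
maximum in \eqref{eq:comp} exactly when some geodesic from $(x,s)$ to $(y,t)$ passes
through $(w,r)$.

The next statement is \cite[Lemma 3.3(ii)]{DSV22}, where it is phrased in terms of
sequences of endpoints.

\begin{proposition}\label{prop:coal}
Almost surely, for every $\eta\in(0,1/2)$ there is a $\rho\in(0,1)$ such that every
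geodesic from $(u,0)$ to $(w,1)$ with $|u|,|w|\le\rho$ agrees with $\Gamma$ on
$[\eta,1-\eta]$.
\end{proposition}

The regularity of geodesics is well known, and we include the short derivation.

\begin{lemma}\label{lem:holder}
Almost surely, for all $0<r<t\le1$ and $\alpha<2/3$, every geodesic
$\sigma\colon[0,t]\to\RR$ is $\alpha$-H\"older on $[r,t]$.
\end{lemma}

\begin{proof}
For $r\le s<s'\le t$, let $\varepsilon=s'-s$ and $d=|\sigma(s')-\sigma(s)|$. Since
\[
 \cL(\sigma(s),s;\sigma(s'),s')=\cL(\sigma(0),0;\sigma(s'),s')-\cL(\sigma(0),0;\sigma(s),s),
\]
Proposition \ref{prop:basic}(a) on the left and (b) on the right give
$d^2/\varepsilon\le C(d^{\lambda/2}+\varepsilon^{\lambda/3})$. Hence either
$d\le\varepsilon^{2/3}$ or $d^{2-\lambda/2}\le 2C\varepsilon$. Take $\lambda$ close to
$1$.
\end{proof}

\subsection{Non-collision of Brownian motions}
The following classical estimate is needed for $n=2$ and $n=3$.

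\begin{lemma}\label{lem:KM}
Let $W_1,\dots,W_n$ be independent Brownian motions with drifts
$\mu=(\mu_1,\dots,\mu_n)$. There is a $C=C(n,\mu)$ such that, for all $r>0$,
\[
 \PP\big(W_{i+1}\le W_i+r\text{ on }[0,1/2]\text{ for all }i<n\big)\le Cr^{n(n-1)/2}.
\]
\end{lemma}

\begin{proof}
We may assume $r\le1$. With $a_i=-2ri$, the event implies that $a+W$ stays in
$V=\{y_1>\dots>y_n\}$ up to time $1/2$. By the Karlin--McGregor formula \cite{KM59} and
Girsanov's theorem, this has probability
\[
 e^{-\mu\cdot a/2-|\mu|^2/8}\int_V e^{\mu\cdot y/2}\det\big[p(y_j-a_i)\big]_{i,j}\,dy,
\]
where $p$ is the standard Gaussian density. The integral is a smooth antisymmetric
function of $a\in\RR^n$. A non-zero antisymmetric polynomial is divisible by
$\prod_{i<j}(a_i-a_j)$, so the Taylor expansion of the integral at $0$ has no terms of
degree below $n(n-1)/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

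We begin with the lower bound.

\begin{lemma}\label{lem:lower}
Almost surely, $\dim(\cS\cap(t_0,t_1))\ge1/3$ for all $0<t_0<t_1<1$.
\end{lemma}

\begin{proof}
Let $q=(\Gamma(t_0)+1,t_0)$ and
\[
 D(t)=\cL(q;\Gamma(t),t)-\cL(0,0;\Gamma(t),t),\qquad t\in(t_0,t_1].
\]
By Proposition \ref{prop:basic}(b) and Lemma \ref{lem:holder}, $D$ is locally
$\beta$-H\"older for every $\beta<1/3$. By Proposition \ref{prop:basic}(a),
$D(t)\to-\infty$ as $t\downarrow t_0$. So for each $v<D(t_1)$ there is a first time
$t\in(t_0,t_1)$ with $D(t)=v$.

If $(\Gamma(t),t)$ were a reverse $1$-star, a geodesic from $q$ to this point would
agree with $\Gamma$ on $[s,t]$ for some $s\in(t_0,t)$. Both passage times in $D$ would
then change by the same amount between $s$ and $t$, giving $D(s)=v$. This contradicts
the choice of $t$, so $t\in\cS$.

Therefore $D$ maps $\cS\cap(t_0,t_1)$ onto a set containing a half-line. A locally
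$\beta$-H\"older map multiplies dimension by at most $1/\beta$, so
$\dim(\cS\cap(t_0,t_1))\ge\beta$.
\end{proof}

We turn to the upper bound. Fix $M\in\NN$ and $\theta>0$, and recall \eqref{eq:FGH}.
Call a time $s\in(0,1)$ \textbf{$\delta$-critical} if there is an $x\in[-M,M]$ such that
\begin{enumerate}
\item[(i)] $x$ maximizes $F_s+H_s$ over $[x-1,x+1]$, and
\item[(ii)] $G_s-F_s$ is not constant on $[x-\delta,x+\delta]$.
\end{enumerate}
The next proposition is the main estimate.

\begin{proposition}\label{prop:key}
There is a $C=C(M,\theta)$ such that $\PP(s\text{ is $\delta$-critical})\le C\delta$
for all $s\in(0,1)$ and $\delta\in(0,1/4]$.
\end{proposition}

\begin{proof}
Conditions (i) and (ii) ignore additive constants, so by \eqref{eq:stat} we may replace
$(F_s,G_s,H_s)$ by $(f,g,h)$. Suppose that $x$ satisfies (i) and (ii). By \eqref{eq:g}
and (ii), there is a $y\in[x-\delta,x+\delta]$ which maximizes $b-f$ over
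$(-\infty,y]$. Let $c=\delta\lfloor x/\delta\rfloor-\delta$ and $c'=c+3\delta$. Then
\[
 x,y\in[c,c'],\qquad [c-\tfrac12,c'+\tfrac12]\subseteq[x-1,x+1].
\]
Let $\omega$ be the sum of the oscillations of $f$, $b$ and $h$ on $[c,c']$. For
$v\in[0,1/2]$, write
\[
 f^-(v)=f(c-v)-f(c),\qquad f^+(v)=f(c'+v)-f(c'),
\]
and likewise for $b$ and $h$. We have
\[
 (f+h)(c-v)\le(f+h)(x)\le(f+h)(c)+\omega,\qquad
 (b-f)(c-v)\le(b-f)(y)\le(b-f)(c)+\omega,
\]
and the first of these also holds with $c'+v,c'$ in place of $c-v,c$. In other words,
on $[0,1/2]$,
\begin{equation}\label{eq:order}
 f^-\le-h^-+\omega,\qquad b^-\le f^-+\omega,\qquad f^+\le-h^++\omega.
\end{equation}

Now consider \eqref{eq:order} for a deterministic $c$. The triple $(-h^-,f^-,b^-)$, the
pair $(-h^+,f^+)$ and the variable $\omega$ depend on increments over three intervals
with disjoint interiors, so they are independent. Condition on $\omega$ and apply Lemma
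\ref{lem:KM} to the triple and to the pair. This bounds the probability of
\eqref{eq:order} by
\[
 C\,\EE[\omega^3\cdot\omega]\le C\delta^2,
\]
uniformly in $c$. A union bound over the $O(\delta^{-1})$ values
$c\in\delta\ZZ\cap[-M-1,M+1]$ finishes the proof.
\end{proof}

For $\alpha\in(0,2/3)$, let $Z(M,\theta,\alpha)$ be the set of $t\in(0,1)$ such that
every $s<t$ sufficiently close to $t$ is $(t-s)^\alpha$-critical. For an integer
$k\ge0$, put
\[
 f_k(x)=f(x)-k\min(|x|,1),\qquad h_k(x)=h(x)-k\min(|x|,1).
\]
Let $Z_k(M,\theta,\alpha)$ be the set obtained in the same way when $f_k,h_k$ replace
$f,h$ in \eqref{eq:g} and \eqref{eq:FGH}.

\begin{lemma}\label{lem:cover}
For fixed $k,M,\theta,\alpha$, almost surely $\dim Z_k(M,\theta,\alpha)\le1-\alpha$.
\end{lemma}

\begin{proof}
By the Cameron--Martin theorem, the laws of $(\cL,f_k,B,h_k)$ and $(\cL,f,B,h)$ have the
same null sets. We may therefore take $k=0$.

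Let $N_n$ be the number of $2^{-\alpha n}$-critical times in $2^{-n}\ZZ\cap(0,1)$.
Proposition \ref{prop:key} gives $\EE N_n\le C2^{(1-\alpha)n}$, so for each
$d>1-\alpha$ we almost surely have $\sum_n2^{-dn}N_n<\infty$. If
$t\in Z(M,\theta,\alpha)$, then for all large $n$ we have $t\in(s,s+2^{-n}]$ for one of
the times $s$ counted by $N_n$. Hence $Z(M,\theta,\alpha)$ has zero $d$-dimensional
Hausdorff measure.
\end{proof}

It remains to show that star times belong to these sets. The next two lemmas are
pathwise statements, and in them $g,F,G,H$ are built from $f_k$ and $h_k$. Note that
$F$ and $H$ do not depend on $\theta$.

\begin{lemma}\label{lem:pin}
Almost surely, for every $\eta\in(0,1/2)$, the following holds for all large $k$. Let
$\eta\le s<t\le1-\eta$, $x=\Gamma(s)$ and $z=(\Gamma(t),t)$. Then, whenever
$0<|y-x|\le1$,
\begin{align}
 F_s(y)+H_s(y)&<F_s(x)+H_s(x),\label{eq:max1}\\
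 F_s(y)+\cL(y,s;z)&<F_s(x)+\cL(x,s;z).\label{eq:max2}
\end{align}
\end{lemma}

\begin{proof}
Take $\rho$ from Proposition \ref{prop:coal}. By Proposition \ref{prop:basic}(a), there
is a $C$ such that
\[
 \sup_u\big(f(u)+\cL(u,0;y,s)\big)\le C,\qquad \cL(0,0;y,s)\ge-C
\]
for all $s\in[\eta,1-\eta]$ and $|y|\le1+\max|\Gamma|$. Once $k\rho>2C$, the supremum
defining $F_s(y)$ for such $s,y$ is attained in $[-\rho,\rho]$, since $u=0$ beats every
$u$ with $|u|>\rho$. The same holds for $H_s(y)$ when $k$ is large. Fix such a $k$ and
let
\[
 m=\max_{|u|,|w|\le\rho}\big(f_k(u)+\cL(u,0;w,1)+h_k(w)\big).
\]
For $y$ as in the lemma, there are $u,w\in[-\rho,\rho]$ with
\[
 F_s(y)+H_s(y)=f_k(u)+\cL(u,0;y,s)+\cL(y,s;w,1)+h_k(w)\le m.
\]
Equality would put $(y,s)$ on a geodesic from $(u,0)$ to $(w,1)$, which Proposition
\ref{prop:coal} forbids because $y\ne x$. By the same proposition, a geodesic between
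endpoints attaining $m$ passes through both $(x,s)$ and $z$. Finally,
$\cL(\cdot,s;z)+H_t(\Gamma(t))\le H_s$ by \eqref{eq:comp}. Together these facts give
\begin{align*}
 F_s(y)+\cL(y,s;z)+H_t(\Gamma(t))&\le F_s(y)+H_s(y)<m\\
 &\le F_s(x)+\cL(x,s;z)+H_t(\Gamma(t))\le F_s(x)+H_s(x),
\end{align*}
which contains both \eqref{eq:max1} and \eqref{eq:max2}.
\end{proof}

Let $\cS^+$ be the set of $t\in(0,1)$ for which there are an $r\in(0,t)$ and a geodesic
$\pi\colon[r,t]\to\RR$ with $\pi(t)=\Gamma(t)$ and $\pi>\Gamma$ on $[r,t)$.

\begin{lemma}\label{lem:star}
Almost surely, the following holds. If $\eta$ and $k$ are as in Lemma \ref{lem:pin},
$M\ge\max|\Gamma|$ and $\alpha\in(0,2/3)$, then
\[
 \cS^+\cap(\eta,1-\eta)\subseteq\bigcup_{\theta\in\NN}Z_k(M,\theta,\alpha).
\]
\end{lemma}

\begin{proof}
Fix $t$ in the set on the left, let $r,\pi$ be as above, and write $z=(\Gamma(t),t)$.
Shortening $\pi$, we may assume $r>\eta$. Let $u_\theta$ be a maximizer of
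$g(u)+\cL(u,0;z)$. We first find, for large $\theta$, a geodesic from $(u_\theta,0)$ to
$z$ which stays strictly to the right of $\Gamma$ on $[r,t)$.

Fix $a>0$. For $u\le a$ and $\theta\ge1$, \eqref{eq:g} gives
\[
 g(u)\le f_k(u)+(\theta-1)a+\sup_{v\le a}\big(B(v)+v-f_k(v)\big).
\]
Thus $\sup_{u\le a}(g(u)+\cL(u,0;z))\le\theta a+O(1)$ as $\theta\to\infty$, whereas
$g(a+1)\ge B(a+1)+\theta(a+1)$. Since $a$ was arbitrary, $u_\theta\to+\infty$. Next, by
Proposition \ref{prop:basic}(a), as $u\to+\infty$,
\[
 \sup_{y\le\pi(r)}\big(\cL(u,0;y,r)+\cL(y,r;z)\big)\le-\frac{u^2}{r}+O(u),
 \qquad \cL(u,0;z)=-\frac{u^2}{t}+O(u).
\]
As $r<t$, we can fix $\theta\in\NN$ so large that a geodesic $\sigma$ from
$(u_\theta,0)$ to $z$ has $\sigma(r)>\pi(r)$. Reroute $\sigma$ along $\pi$ from their
first meeting after time $r$. It remains a geodesic, and now $\sigma\ge\pi>\Gamma$ on
$[r,t)$.

For $s\in[r,t)$, let $x=\Gamma(s)$ and $y=\sigma(s)$. Since $\sigma(t)=\Gamma(t)$, Lemma
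\ref{lem:holder}, used with an exponent in $(\alpha,2/3)$, shows that
$0<y-x\le(t-s)^\alpha$ for all $s$ close enough to $t$. Since $\sigma$ passes through
$(y,s)$ and $u_\theta$ is a maximizer,
\[
 G_s(y)+\cL(y,s;z)\ge g(u_\theta)+\cL(u_\theta,0;z)\ge G_s(x)+\cL(x,s;z).
\]
Subtracting \eqref{eq:max2} gives
\[
 G_s(y)-F_s(y)>G_s(x)-F_s(x).
\]
So $x$ satisfies (ii) with $\delta=(t-s)^\alpha$, and it satisfies (i) by
\eqref{eq:max1}. Hence $t\in Z_k(M,\theta,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lower}, we only need to show $\dim\cS\le1/3$. Lemma \ref{lem:cover}
holds almost surely for all $k,M,\theta\in\NN$ and all rational $\alpha\in(0,2/3)$ at
once. Lemma \ref{lem:star} and the countable stability of dimension then give
$\dim(\cS^+\cap(\eta,1-\eta))\le1-\alpha$. Letting $\alpha\uparrow2/3$ and
$\eta\downarrow0$, we get $\dim\cS^+\le1/3$ almost surely.

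Now suppose that $t\in(0,1)$ and that $(\Gamma(t),t)$ is not a reverse $1$-star. Then
some geodesic $\pi\colon[r,t]\to\RR$ with $r>0$ ends at this point and differs from
$\Gamma$ at times arbitrarily close to $t$. If $\pi(s)=\Gamma(s)$ for some $s<t$, then
rerouting $\Gamma$ along $\pi$ on $[s,t]$ would contradict the uniqueness of $\Gamma$.
So either $\pi>\Gamma$ or $\pi<\Gamma$ on all of $[r,t)$. In the first case
$t\in\cS^+$. By reflection in \eqref{eq:sym}, the times of the second kind also have
dimension at most $1/3$. By time reversal, so do the times at which $(\Gamma(t),t)$ is
not a forward $1$-star. These sets cover $\cS$.
\end{proof}

\begin{remark}
By the translation, shear and scale invariance of $\cL$ \cite[Lemma 10.2]{DOV22},
Theorem \ref{thm:main} holds simultaneously for all geodesics with rational endpoints.
Almost surely, every compact piece of the interior of any geodesic is part of such a
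geodesic (\cite[Section 1.1]{Dau25}, \cite{Bha23}). Hence, almost surely, the star
times have dimension $1/3$ on every finite or semi-infinite geodesic at once.
\end{remark}

\section{An open question}

Proposition \ref{prop:key} has no logarithmic loss. The only loss in the exponent of the
upper bound occurs in Lemma \ref{lem:holder}, when a time scale is converted to a
spatial one. This suggests looking for a finer description of $\cS$.

\begin{problem}
Is there a deterministic gauge function whose Hausdorff measure is almost surely
positive and finite on the set of $t\in[1/4,3/4]$ for which some geodesic from $(1,0)$
to $(\Gamma(t),t)$ first meets $\Gamma$ at time $t$, provided that this set is
non-empty?
\end{problem}

\end{document}
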